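\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Even and odd eigenvalues of a self map of a proper scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
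We give a short proof of Shuddhodan's inequalities, which compare the eigenvalues of a self map of a proper scheme, and their weights, on even and odd cohomology. Both inequalities are read off from one estimate, obtained by taking real parts in Fujiwara's trace formula.
\end{abstract}

\maketitle

\section{Introduction}

For a surjective self map $f$ of a smooth complex projective variety, the work of Gromov and Yomdin (\cite{Gromov}, \cite{Yomdin}) computes the topological entropy from the spectral radius of $f^*$ on cohomology, and shows that this spectral radius is reached in even degree. The last assertion is meaningful for $\ell$-adic cohomology over any field.

Esnault and Srinivas proved it for automorphisms of surfaces, and their work raised the general question (\cite{ES}, Section 6.3). Shuddhodan \cite{Sh} answered it for all self maps of proper schemes, and found a refinement involving weights. The purpose of this article is to simplify the proof of that result, which we now recall.

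Let $X$ be a non-empty proper scheme over $k$, where $k=\overline{\F}_p$ or $k=\C$, and let $f:X\to X$ be a $k$-morphism. In the first case put $H^i(X)=H^i(X,\Q_\ell)$ for a prime $\ell\neq p$, and regard eigenvalues as complex numbers by means of an arbitrary fixed embedding $\tau:\Q_\ell\hookrightarrow\C$. In the second case put $H^i(X)=H^i(X(\C),\Q)$. In both cases $H^i(X)$ carries Deligne's weight filtration $W$, which is stable under $f^*$.

For $\epsilon\in\{\ev,\od\}$, write $H^\epsilon(X)$ for the sum of the $H^i(X)$ with $i$ of parity $\epsilon$, and $\lambda_\epsilon$ for the spectral radius of $f^*$ on it (zero if the space is zero). Note that $\lambda_\ev\geq 1$, because $f^*1=1$. When $\lambda_\epsilon>0$, let $k_\epsilon$ be the largest $w$ such that $f^*$ has an eigenvalue of modulus $\lambda_\epsilon$ on $\Gr^W_wH^\epsilon(X)$.

\begin{thm}[\cite{Sh}, Theorem 1.1]\label{main}
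For every such pair $(X,f)$ the following hold.
\begin{enumerate}
\item $\lambda_\ev\geq\lambda_\od$.
\item If $\lambda_\ev=\lambda_\od$, then $k_\ev\geq k_\od$.
\end{enumerate}
\end{thm}

The first inequality extends to all base fields.

\begin{cor}[\cite{Sh}, Corollary 1.2]\label{any_field}
Let $k$ be any field, $\ell$ a prime invertible in $k$, and $f$ a self map of a proper $k$-scheme $X$. For every $\tau:\Q_\ell\hookrightarrow\C$, the spectral radius of $f^*$ on $H^*(X_{\bar k},\Q_\ell)$ is reached in even degree.
\end{cor}

We take from \cite{Sh} the idea of composing $f$ with the Frobenius $F$. This makes Lefschetz numbers non-negative, by Fujiwara's trace formula, and it separates the weights. In \cite{Sh} these numbers are assembled into a zeta function for each iterate of $f$. One proves that these functions are rational over $\Q$, compares their radii of convergence with those of their logarithms, and locates their zeros and poles using Deligne's bounds on weights, keeping track of cancellation between numerator and denominator. The last step is carried out once for (1) and again for (2).

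We replace all of these steps by one observation. There are arbitrarily large exponents $m$ and $n$, which can be chosen independently of each other, such that all eigenvalues of $(f^m\circ F^n)^*$ point nearly along the positive real axis. For these exponents the traces are comparable to sums of absolute values (Lemma \ref{estimate}). Letting $m\to\infty$ gives (1), and then letting $n\to\infty$ gives (2). In particular (1) and Corollary \ref{any_field} are proved without the theory of weights. The device of aligning finitely many arguments goes back to Dirichlet, and is a familiar way to use a one-sided bound on power sums (see for instance \cite{BL}). The passage to other fields is the usual spreading out argument. It is invoked without details in \cite{Sh}, and we write it out in Lemma \ref{spread}.

More is known for surjective self maps of smooth projective varieties. Truong \cite{Truong} showed that the spectral radius on cohomology equals the one on cycles modulo numerical equivalence (see also \cite{Sh2}), and Xie \cite{Xie} proved this equality in each even degree separately. Those results do not cover singular or non-projective schemes, and we do not use them.

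\section{Lefschetz numbers associated to a self map}\label{lefschetz}

In this section we recall the trace formula and the definition of weights, and express both in terms of the joint eigenvalues of a self map and the Frobenius.

Let $k=\overline{\F}_p$. Choose a model of $(X,f)$ over a finite field $\F_q$, and let $F:X\to X$ be the corresponding geometric Frobenius. It commutes with $f$. Since $F$ is a universal homeomorphism, $F^*$ is invertible on $H^*(X)$.

\begin{thm}[Trace formula, \cite{Fujiwara}, \cite{V1}, \cite{V2}]\label{trace}
Let $g$ be a self map of the proper scheme $X$, defined over $\F_q$. For every $n\geq 1$ the set $\Fix(g\circ F^n)\subseteq X(k)$ of fixed points is finite, and
\[
\sum_i(-1)^i\Tr\big((g\circ F^n)^*,H^i(X)\big)=\#\Fix(g\circ F^n).
\]
\end{thm}

This is \cite{V1}, Theorem 1.2.2 (a) and (c), for the correspondence $(c_1,c_2)=(g,\mathrm{id}_X)$, the open set $U=X$ and the constant sheaf $\Q_\ell$. The condition imposed there is $q^n>d$, and $d=1$ because $c_2$ is the identity and $X\setminus U$ is empty.

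\begin{defn}
Let $\epsilon\in\{\ev,\od\}$. On each generalized eigenspace of $F^*$ in $H^\epsilon(X)\otimes_\tau\C$, choose a basis in which the commuting operators $f^*$ and $F^*$ are both triangular. We denote by $E_\epsilon$ the list, with repetitions, of all pairs $(\alpha,\beta)$ of corresponding diagonal entries of $f^*$ and $F^*$.
\end{defn}

Every $\beta$ is non-zero. Theorem \ref{trace} for $g=f^m$ says that
\begin{equation}\label{positive}
\sum_{E_\ev}\alpha^m\beta^n-\sum_{E_\od}\alpha^m\beta^n\ \in\ \Z_{\geq 0}
\qquad\text{for all } m,n\geq 1.
\end{equation}

By \cite{WeilII}, 3.3.4, each eigenvalue $\beta$ of $F^*$ is an algebraic number whose conjugates all have modulus $q^{w/2}$ for one integer $w$, its weight. By definition $W_w$ is the sum of the generalized eigenspaces of weight at most $w$. The eigenvalues of $f^*$ on $\Gr^W_wH^\epsilon(X)$ are therefore the $\alpha$ with $(\alpha,\beta)\in E_\epsilon$ and $|\beta|=q^{w/2}$. So when $\lambda_\epsilon>0$,
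\begin{equation}\label{weights}
q^{k_\epsilon/2}=\max\{\,|\beta| : (\alpha,\beta)\in E_\epsilon,\ |\alpha|=\lambda_\epsilon\,\}.
\end{equation}

\section{The constraints on the eigenvalues}

In this section we prove Theorem \ref{main}. We begin over $\overline{\F}_p$, with the notation of Section \ref{lefschetz}.

\begin{lem}\label{estimate}
There is an infinite set $D$ of positive integers such that
\[
\sum_{E_\od}|\alpha|^m|\beta|^n\ \leq\ 2\sum_{E_\ev}|\alpha|^m|\beta|^n
\qquad\text{for all } m,n\in D.
\]
\end{lem}

\begin{proof}
Let $z_1,\dots,z_N$ be the non-zero numbers which occur as an $\alpha$ or a $\beta$ in $E_\od$, and put
\[
D=\{\,n\geq 1 : |\arg(z_j^n)|\leq\pi/6 \text{ for all } j\,\}.
\]
The powers of $u=(z_j/|z_j|)_j$ lie in the compact group $(S^1)^N$, so they have a convergent subsequence $u^{n_r}$. We may thin it out so that $n_{r+1}-n_r\to\infty$. Then $u^{n_{r+1}-n_r}\to 1$, and hence $D$ is infinite.

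Let $m,n\in D$. For $(\alpha,\beta)\in E_\od$, the number $\alpha^m\beta^n$ is zero or has argument in $[-\pi/3,\pi/3]$, so its real part is at least half its modulus. Using \eqref{positive} for the middle inequality, we get
\[
\frac12\sum_{E_\od}|\alpha|^m|\beta|^n
\leq\re\sum_{E_\od}\alpha^m\beta^n
\leq\re\sum_{E_\ev}\alpha^m\beta^n
\leq\sum_{E_\ev}|\alpha|^m|\beta|^n.\qedhere
\]
\end{proof}

\begin{prop}\label{finite}
Theorem \ref{main} holds for $k=\overline{\F}_p$.
\end{prop}

\begin{proof}
Since $\lambda_\ev\geq1$, we may assume $\lambda_\od>0$. Among the pairs in $E_\od$ with $|\alpha|=\lambda_\od$, choose $(\alpha_0,\beta_0)$ with $|\beta_0|$ largest. Keep only this term on the left of Lemma \ref{estimate}, and divide by $\lambda_\ev^m$:
\[
\Big(\frac{\lambda_\od}{\lambda_\ev}\Big)^{m}|\beta_0|^n\ \leq\ 2\sum_{E_\ev}\Big(\frac{|\alpha|}{\lambda_\ev}\Big)^{m}|\beta|^n
\qquad (m,n\in D).
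\]
Fix $n\in D$ and let $m\to\infty$ in $D$. The right side stays bounded and $\beta_0\neq0$, so $\lambda_\od\leq\lambda_\ev$.

Suppose $\lambda_\od=\lambda_\ev$. In the same limit only the terms with $|\alpha|=\lambda_\ev$ survive, and \eqref{weights} gives
\[
q^{nk_\od/2}\ \leq\ 2\dim H^\ev(X)\cdot q^{nk_\ev/2}.
\]
Letting $n\to\infty$ in $D$, we obtain $k_\od\leq k_\ev$.
\end{proof}

It remains to change the base field. The following lemma is standard, and its part concerning weights is due to Deligne (compare \cite{Poids}).

\begin{lem}\label{spread}
Let $f$ be a self map of a proper scheme $X$ over an algebraically closed field $k$ in which $\ell$ is invertible. There are a prime $p\neq\ell$, a self map $f'$ of a proper scheme $X'$ over $\overline{\F}_p$, and a graded isomorphism
\[
H^*(X,\Q_\ell)\simeq H^*(X',\Q_\ell)
\]
carrying $f^*$ to $f'^*$. If $k=\C$, so that the left side is $H^*(X(\C),\Q)\otimes\Q_\ell$, these can be chosen so that the weight filtrations correspond.
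\end{lem}

\begin{proof}
The pair $(X,f)$ extends to a proper scheme $\pi:\sX\to S=\Spec R$ with a self map over $S$, where $R\subseteq k$ is a finitely generated ring containing $1/\ell$. The sheaves $R^i\pi_*\Q_\ell$ are constructible and almost all zero, so after shrinking $S$ they are lisse. By proper base change their stalks are the cohomology groups of the geometric fibres. Let $s$ be a closed point of $S$. Its residue field is finite, and we take for $(X',f')$ the geometric fibre over $s$. As $S$ is connected, the stalk functors at $\Spec k$ and at $\bar s$ are isomorphic on lisse sheaves. This proves the first assertion.

Now let $k=\C$, and choose a proper hypercovering $X_\bullet\to X$ by smooth proper schemes. By its construction (\cite{HodgeIII}, Sections 6.2, 8.1 and 8.2), $W$ is the filtration on the abutment of the descent spectral sequence
\[
H^w(X_a)\Longrightarrow H^{a+w}(X),
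\]
numbered so that $\Gr^W_wH^i(X)$ is a subquotient of $H^w(X_{i-w})$. On $H^i(X)$ this filtration depends only on the truncation of $X_\bullet$ in degrees $a\leq i$.

The truncation in degrees $a\leq 2\dim X$ is a finite diagram. For $R$ large it therefore extends to a truncated proper hypercovering of $\sX$ by smooth proper $S$-schemes $\pi_a:\sX_a\to S$, which we complete by taking its coskeleton over $\sX$. For $i\leq2\dim X$, the descent spectral sequence over $S$ then filters $R^i\pi_*\Q_\ell$, with $w$-th graded piece a subquotient of $R^w(\pi_{i-w})_*\Q_\ell$. Before choosing $s$, shrink $S$ so that all steps of these filtrations are lisse.

At $\Spec\C$ this filtration is $W\otimes\Q_\ell$, by the comparison of \'etale and singular cohomology. At $\bar s$ it is stable under Frobenius, and its $w$-th graded piece is a subquotient of $H^w$ of a smooth proper scheme, hence is pure of weight $w$ (\cite{WeilII}, 3.3.9). So at $\bar s$ it is the weight filtration of $H^i(X',\Q_\ell)$.
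\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{any_field}]
The case $k=\overline{\F}_p$ of the theorem is Proposition \ref{finite}. For $k=\C$, choose any $\ell$ and $\tau$, and take $(X',f')$ as in Lemma \ref{spread}. The characteristic polynomial of $f'^*$ on $\Gr^W_wH^i(X')$ equals that of $f^*$ on $\Gr^W_wH^i(X)$. Its coefficients are rational, so $\tau$ fixes them. Thus the two pairs have the same $\lambda_\epsilon$ and $k_\epsilon$, and Proposition \ref{finite} applies. The corollary follows from the first assertion of Lemma \ref{spread} for $X_{\bar k}$, together with inequality (1) for $(X',f')$.
\end{proof}

We close by locating the use of properness, with the help of the counterexample given in \cite{Sh}, Section 3.

\begin{ex}
Let $f$ be the automorphism of $\mathbb{G}_m^2$ over $\F_q$ defined by a matrix in $\mathrm{SL}_2(\Z)$ with eigenvalues $\mu>1$ and $\mu^{-1}$. On cohomology with compact supports the even pairs are $(1,1)$ and $(1,q^2)$, and the odd pairs are $(\mu^{\pm1},q)$. Hence $\lambda_\od=\mu>1=\lambda_\ev$. The left side of \eqref{positive} is
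\[
(q^n-\mu^m)(q^n-\mu^{-m}).
\]
This is positive for fixed $m$ and large $n$. It is negative for fixed $n$ and large $m$, which is the range used in Proposition \ref{finite}. Properness is what allows $n$ to be chosen independently of $m$ in \eqref{positive}.
\end{ex}

\end{document}
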